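# A short proof of the large deviation principle for attractive Brownian particles in the clustering regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsai proved a sample-path large deviation principle (LDP) for the attractive Brownian particles that govern the high moments of the stochastic heat equation. The main difficulty is the lower bound, because the drift is discontinuous and the relevant paths have atoms. We give a short proof of the full theorem. The drift is a monotone operator, so one deterministic change of measure and one Gronwall estimate give the lower bound at every path of finite cost. The same estimate gives a short proof of Tsai's description of the optimal path.

## 1. The theorem and what is new

Fix $t,m>0$. Let $N\to\infty$, with $T=T_N$ satisfying $N^2T\to\infty$, and put $n=\lceil Nm\rceil$. The attractive Brownian particles solve
$$
dX_i=\frac12\sum_{j=1}^n\operatorname{sgn}(X_j-X_i)\,ds+d\beta_i,\qquad i=1,\dots,n,
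$$
where the $\beta_i$ are independent standard Brownian motions and $\operatorname{sgn}0=0$. The starting points are deterministic and labelled in nondecreasing order. The empirical measure is
$$
\mu^N_s=\frac mn\sum_{i=1}^n\delta_{X_i(Ts)/(NT)},\qquad 0\le s\le t .
$$
The weight $m/n$ is $1/N$ up to rounding, which [T] leaves implicit.

Let $\mathcal X$ be the space of weakly continuous paths $(\mu_s)_{s\in[0,t]}$ of positive measures of mass $m$ on $\mathbb R$. It carries the topology of uniform convergence for any metric inducing weak convergence. Define
$$
\Phi[\lambda](x)=\frac12\int\operatorname{sgn}(y-x)\,\lambda(dy).
$$

The rate function has two forms. For the first, let $C_b^{1,1}$ be the bounded $C^1$ functions on $[0,t]\times\mathbb R$ with bounded first derivatives, and set
$$
\Lambda(\mu,h)=\langle\mu_t,h_t\rangle-\langle\mu_0,h_0\rangle-\int_0^t\big\langle\mu_s,\ \partial_sh+\Phi[\mu_s]\,\partial_xh\big\rangle\,ds,
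$$
$$
G_h(\mu)=\Lambda(\mu,h)-\frac12\int_0^t\langle\mu_s,(\partial_xh)^2\rangle\,ds,
\qquad
\mathcal I(\mu)=\sup_{h\in C_b^{1,1}}G_h(\mu).
$$

For the second, let $F_s(x)=\mu_s((-\infty,x])$, and let $q_s(a)=\inf\{x:F_s(x)\ge a\}$ be the quantile function. Set
$$
\mathbb I(\mu)=\frac12\int_0^t\!\!\int_0^m\big(\partial_sq_s-\Phi[\mu_s](q_s)\big)^2\,da\,ds
$$
if $\partial_sq\in L^2([0,t]\times(0,m))$, and $\mathbb I(\mu)=\infty$ otherwise. The derivative is the weak one: for every $s$, $q_s=q_0+\int_0^s\partial_rq_r\,dr$ almost everywhere.

**Theorem 1** ([T, Theorem 2.3]). *We have $\mathcal I=\mathbb I$ on $\mathcal X$. If $\mu^N_0$ converges weakly to a measure $\mu_{\rm sc}$ of mass $m$, then $\mu^N$ satisfies the LDP on $\mathcal X$ with speed $N^3T$ and the good rate function*
$$
I_\star(\mu)=\begin{cases}\mathbb I(\mu)&\text{if }\mu_0=\mu_{\rm sc},\\ \infty&\text{otherwise.}\end{cases}
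$$

No moment or support condition is imposed, and $N^2T$ may diverge arbitrarily slowly.

### Previous work

The only earlier proof I know is Tsai's [T, Sections 3–6 and Appendices A–C]. Its lower bound has these steps:

- It approximates the target path, in three stages, by finitely many clusters with piecewise linear trajectories.
- It treats initial, linear and transition time segments separately.
- It keeps each cluster together using ranked processes, collision local times and a comparison theorem of Sarantsev.
- It removes a compact support assumption by truncation and a further change of measure.

Dembo, Shkolnikov, Varadhan and Zeitouni [DSVZ] treat the different regime in which $N^2T$ is fixed. Joint mean-field and small-noise LDPs are proved by Orrieri [O], Budhiraja and Conroy [BC], and Pesce [P]. These assume a Lipschitz drift, so they do not cover Theorem 1.

### What is new

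The contribution is the proof, which needs none of the four steps above. We give particle $i$ the average of the target's control over the $i$-th quantile interval. Lemma 2 then shows, path by path, that the particles follow the target. This one estimate handles atoms, collisions, noise and heavy tails together.

The identity $\mathcal I=\mathbb I$ comes from Riesz representation and one mollification. This replaces the case distinction, auxiliary functional and time discretisation in [T]. The upper bound uses the martingale method of [KOV], as in [T], with a shorter tightness argument.

Several ingredients are familiar from other settings. Monotonicity of the drift underlies the gradient-flow theory of sticky particles and aggregation [NS, BCDP]. Jourdain and Reygner [JR] use convexity for the small-noise limit of finitely many rank-based particles. Tilting by a deterministic control is the classical Freidlin–Wentzell method, also used in [O].

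Besides textbook analysis and stochastic calculus, we use Fernique's theorem [F] in this form: if $R$ is the $\frac13$-Hölder seminorm of a Brownian motion on $[0,t]$, then $\mathbb Ee^{\alpha R^2}\le2$ for some $\alpha>0$.

## 2. Notation and normalisation

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$, and put $\|u\|_t^2=\int_0^t\|u_s\|^2ds$. For measurable $f:(0,1)\to\mathbb R$, let $\operatorname{Law}f$ be its distribution under Lebesgue measure, and set
$$
\rho(f)=\int_0^1\min(1,|f|)\,da,\qquad \Delta f(a,b)=f(a)-f(b).
$$
Define the drift operator by
$$
(Bf)(a)=\Phi[\operatorname{Law}f](f(a))=-\frac12\int_0^1\operatorname{sgn}\Delta f(a,b)\,db .
$$
Here $f$ need not be monotone or integrable, and $|Bf|\le\frac12$. Exchanging $a$ and $b$ gives, for $g\in L^2$,
$$
(g,Bf)=-\frac14\iint\Delta g\,\operatorname{sgn}\Delta f\;da\,db. \tag{1}
$$

Metrise weak convergence of probability measures through their distribution functions, by
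$$
d(\lambda,\lambda')=\frac12\int|F_\lambda(x)-F_{\lambda'}(x)|\,e^{-|x|}dx.
$$
By Fubini, $d(\operatorname{Law}f,\operatorname{Law}g)\le\int_0^1\big|\int_{f(a)}^{g(a)}\frac12e^{-|x|}dx\big|\,da$. Hence, for $c>0$,
$$
d(\operatorname{Law}f,\operatorname{Law}g)\le\rho(f-g),\qquad d(\operatorname{Law}f,\operatorname{Law}(cf))\le|\log c|. \tag{2}
$$

**Reduction to unit mass.** Put $x_i(s)=X_i(Ts)/(nT)$, $\varepsilon=1/(n\sqrt T)$ and $\kappa=n/\varepsilon^2=n^3T$. Then
$$
dx_i=\frac1{2n}\sum_{j}\operatorname{sgn}(x_j-x_i)\,ds+\varepsilon\,dW_i \tag{3}
$$
for independent standard Brownian motions $W_i$. It suffices to prove the theorem with mass $1$ and speed $\kappa$ for $\nu^N=\frac1n\sum_i\delta_{x_i}$.

To see this, let $S$ be the homeomorphism $\operatorname{Law}f\mapsto m\operatorname{Law}(mf)$. Then $S^{-1}\mu^N$ is $\nu^N$ dilated by $n/(Nm)\to1$. By (2), the two paths are within a deterministic distance $o(1)$, so an LDP with good rate function passes from one to the other. Also $\kappa/(N^3T)\to m^3$. Finally, $S$ multiplies both $\mathcal I$ and $\mathbb I$ by $m^3$, as the substitutions $h(s,x)=m^2\tilde h(s,x/m)$ and $q_s(a)=m\tilde q_s(a/m)$ show.

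From now on the mass is $1$, and $\mu^N$ denotes $\frac1n\sum_i\delta_{x_i}$. We have
$$
n\to\infty,\qquad\varepsilon\to0,\qquad n=o(\kappa).
$$
In this notation, $\mathbb I(\mu)<\infty$ means that there is a *control* $u$ with $\|u\|_t<\infty$ and
$$
q_s=q_0+\int_0^s(Bq_r+u_r)\,dr\quad\text{for every }s. \tag{4}
$$
In that case $\mathbb I(\mu)=\frac12\|u\|_t^2$.

## 3. The lower bound

The following lemma says that (4) is stable under perturbations that are small only in measure.

**Lemma 2.** *Let $q,u$ satisfy (4). Let $x,z,\tilde u$ be measurable on $[0,t]\times(0,1)$, with $\|\tilde u\|_t<\infty$. Suppose that for every $s$,*
$$
x_s=q_0+z_s+\int_0^s(Bx_r+\tilde u_r)\,dr,\qquad\rho(z_s)\le\eta .
$$
*Then $y=x-q-z$ satisfies*
$$
\sup_{s\le t}\|y_s\|^2\le e^{3t}\big(2t\eta+\|\tilde u-u\|_t^2\big).
$$

*Proof.* We have $y_s=\int_0^s(Bx_r-Bq_r+\tilde u_r-u_r)\,dr$, so $\|y_s\|$ is bounded. Fix a time and drop it from the notation. By (1),
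$$
(y,Bx-Bq)=\frac14\iint\Delta y\,\big[\operatorname{sgn}(\Delta q)-\operatorname{sgn}(\Delta q+\Delta y+\Delta z)\big]\,da\,db .
$$
Where $|\Delta y|>|\Delta z|$, the sum $\Delta y+\Delta z$ has the sign of $\Delta y$. Since $\operatorname{sgn}$ is nondecreasing, the integrand is at most $0$ there.

Where $|\Delta y|\le|\Delta z|$, the integrand is at most
$$
2|\Delta y|\le2\min(1,|\Delta z|)+2|\Delta y|^2,
$$
as one sees by considering $|\Delta y|\le1$ and $|\Delta y|>1$.

Since $\iint\min(1,|\Delta z|)\le2\rho(z)$ and $\iint|\Delta y|^2\le2\|y\|^2$, we obtain
$$
(y,Bx-Bq)\le\eta+\|y\|^2 .
$$
Therefore
$$
\|y_s\|^2=2\int_0^s(y_r,\ Bx_r-Bq_r+\tilde u_r-u_r)\,dr
\le2t\eta+\|\tilde u-u\|_t^2+3\int_0^s\|y_r\|^2dr .
$$
Gronwall's inequality finishes the proof. ∎

Now let $O\subset\mathcal X$ be open, and let $\mu\in O$ satisfy $\mu_0=\mu_{\rm sc}$ and $\mathbb I(\mu)<\infty$. Let $q$ be its quantile function and $u$ its control. We prove
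$$
\liminf_{N\to\infty}\kappa^{-1}\log\mathbb P(\mu^N\in O)\ge-\mathbb I(\mu). \tag{5}
$$

**The change of measure.** Define
$$
U_i(s)=n\int_{(i-1)/n}^{i/n}u_s(a)\,da,\qquad u^N_s(a)=U_{\lceil na\rceil}(s).
$$
Averaging is an $L^2$ contraction, and it converges to the identity on continuous functions. Hence $\|u^N-u\|_t\to0$. Put $d\mathbb Q=e^L\,d\mathbb P$, where
$$
L=\frac1\varepsilon\sum_i\int_0^tU_i\,dW_i-\frac1{2\varepsilon^2}\sum_i\int_0^tU_i^2\,ds .
$$
By Girsanov's theorem, the processes $\widetilde W_i=W_i-\varepsilon^{-1}\int_0^\cdot U_i\,ds$ are independent Brownian motions under $\mathbb Q$. Under $\mathbb Q$, the variable $L$ is Gaussian with mean $\frac\kappa2\|u^N\|_t^2$ and variance $\kappa\|u^N\|_t^2$. So $L/\kappa\to\mathbb I(\mu)$ in $\mathbb Q$-probability.

**The tilted particles follow $\mu$.** Put $x_s(a)=x_{\lceil na\rceil}(s)$, keeping the initial labels even when particles cross. Then $\operatorname{Law}x_s=\mu^N_s$, and the drift in (3) is exactly $Bx_s$. So Lemma 2 applies to each sample path, with $\tilde u=u^N$ and
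$$
z_s(a)=x_0(a)-q_0(a)+\varepsilon\widetilde W_{\lceil na\rceil}(s),\qquad
\eta=\rho(x_0-q_0)+\frac\varepsilon n\sum_i\sup_{s\le t}|\widetilde W_i(s)| .
$$
The function $x_0$ is the quantile function of $\mu^N_0$, so weak convergence gives $x_0\to q_0$ almost everywhere. Thus $\mathbb E_{\mathbb Q}\,\eta\to0$. By (2) and Lemma 2,
$$
\sup_{s\le t}d(\mu^N_s,\mu_s)\le\eta+\sup_{s\le t}\|y_s\|\longrightarrow0\quad\text{in }\mathbb Q\text{-probability}.
$$

For any $\delta>0$,
$$
\mathbb P(\mu^N\in O)\ge e^{-\kappa(\mathbb I(\mu)+\delta)}\;\mathbb Q\big(\mu^N\in O,\ L\le\kappa(\mathbb I(\mu)+\delta)\big).
$$
The last probability tends to $1$. This proves (5), which is the lower bound of the LDP.

## 4. The two rate functions agree

We first show that quantiles move with the velocity field of a continuity equation. For finite second moments this is familiar from optimal transport (compare [NS]). We give a direct proof without moments. The average $\bar\psi$ below is the one in Vol'pert's chain rule [V].

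**Lemma 3.** *Let $\mu\in\mathcal X$, and let $v$ be Borel with $\int_0^t\langle\mu_r,|v_r|\rangle\,dr<\infty$. Suppose that*
$$
\langle\mu_s,f\rangle-\langle\mu_0,f\rangle=\int_0^s\langle\mu_r,v_rf'\rangle\,dr\qquad\text{for all }f\in C_b^2(\mathbb R),\ s\le t. \tag{6}
$$
*Then for every $s$, $q_s=q_0+\int_0^sv_r(q_r)\,dr$ almost everywhere.*

*Proof.* Let $H$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $0<\delta\le1$ put
$$
F^\delta_r(x)=\int H\Big(\frac{x-y}\delta\Big)\mu_r(dy),
\qquad\text{so that}\quad F_r(x-\delta)\le F_r^\delta(x)\le F_r(x+\delta).
$$
By (6), $F_r^\delta(x)$ is absolutely continuous in $r$, with derivative $-\int\delta^{-1}H'(\frac{x-y}\delta)\,v_r(y)\,\mu_r(dy)$.

Take $\psi\in C_c(0,1)$ and $\Psi(a)=\int_0^a\psi$. Apply the chain rule to $\Psi(F^\delta_r(x))$, integrate in $r$ and $x$, and substitute $x=y+\delta z$. This gives
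$$
\int\big[\Psi(F^\delta_0)-\Psi(F^\delta_s)\big]dx
=\int_0^s\!\!\int v_r(y)\Big[\int\psi\big(F_r^\delta(y+\delta z)\big)H'(z)\,dz\Big]\mu_r(dy)\,dr. \tag{7}
$$
We let $\delta\to0$ on each side, by dominated convergence.

*Left side.* Since $\Psi$ is constant near $0$ and near $1$, the integrand is bounded and supported in a fixed compact interval. So the limit is $\int[\Psi(F_0)-\Psi(F_s)]\,dx$. Since $a\le F_r(x)$ if and only if $q_r(a)\le x$, Fubini turns this into $\int_0^1\psi\,(q_s-q_0)\,da$.

*Right side.* We have
$$
F^\delta_r(y+\delta z)=\int H\Big(z+\frac{y-y'}\delta\Big)\mu_r(dy')\longrightarrow F_r(y-)+H(z)\,\mu_r(\{y\}).
$$
So the inner bracket in (7), which is bounded by $\sup|\psi|$, tends to
$$
\bar\psi_r(y)=\int_0^1\psi\big(F_r(y-)+\theta\,\mu_r(\{y\})\big)\,d\theta .
$$
If $y$ is an atom of $\mu_r$, then $\bar\psi_r(y)$ is the mean of $\psi$ over the interval $\{a:q_r(a)=y\}$. If $q_r(a)$ is not an atom, then $\bar\psi_r(q_r(a))=\psi(a)$. Hence $\langle\mu_r,v_r\bar\psi_r\rangle=\int_0^1\psi\,v_r(q_r)\,da$.

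We have shown that $\int_0^1\psi\,(q_s-q_0)\,da=\int_0^1\psi\int_0^sv_r(q_r)\,dr\,da$ for every $\psi\in C_c(0,1)$. ∎

Let $C_b^{1,2}$ consist of those $h\in C_b^{1,1}$ for which $\partial_{xx}h$ exists and is bounded and continuous. Put $J=\sup_{h\in C_b^{1,2}}G_h$. Clearly $0\le J\le\mathcal I$. We show that $\mathcal I\le\mathbb I\le J$, so that
$$
\mathcal I=\mathbb I=J. \tag{8}
$$

**Proof that $\mathcal I\le\mathbb I$.** Assume (4). Apply the chain rule to $s\mapsto h(s,q_s(a))$ and integrate in $a$. With $g_s=\partial_xh(s,q_s)$, this gives
$$
G_h(\mu)=\int_0^t\Big[(g_s,u_s)-\frac12\|g_s\|^2\Big]ds\le\frac12\|u\|_t^2=\mathbb I(\mu).
$$
The same computation covers unbounded $h$ with bounded derivatives, whenever the boundary terms of $\Lambda$ exist. Admitting such $h$ therefore does not change $\mathcal I$.

**Proof that $\mathbb I\le J$.** Assume $J(\mu)<\infty$. Optimising $G_{ch}(\mu)\le J(\mu)$ over $c\in\mathbb R$ gives
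$$
\Lambda(\mu,h)^2\le2J(\mu)\int_0^t\langle\mu_s,(\partial_xh)^2\rangle\,ds,\qquad h\in C_b^{1,2}.
$$
By Riesz representation in $L^2(\mu_s(dx)\,ds)$, there is a Borel function $w$ with
$$
\Lambda(\mu,h)=\int_0^t\langle\mu_s,w_s\,\partial_xh\rangle\,ds,\qquad\frac12\int_0^t\langle\mu_s,w_s^2\rangle\,ds\le J(\mu).
$$
Put $v_s=\Phi[\mu_s]+w_s$. Take $h=\theta(s)f(x)$ with $\theta\in C_c^\infty(0,t)$ and $f\in C_b^2$. This shows that the continuous function $s\mapsto\langle\mu_s,f\rangle$ has weak derivative $\langle\mu_s,v_sf'\rangle$, which is (6). By Lemma 3, (4) holds with $u_s=w_s(q_s)$. Hence $\mathbb I(\mu)=\frac12\|u\|_t^2\le J(\mu)$.

## 5. The upper bound and goodness

**Each $G_h$ is continuous on $\mathcal X$.** For $\varphi\in C_b(\mathbb R)$, identity (1) reads
$$
\langle\lambda,\varphi\,\Phi[\lambda]\rangle=-\frac14\iint\big(\varphi(x)-\varphi(y)\big)\operatorname{sgn}(x-y)\,\lambda(dx)\lambda(dy).
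$$
This is the symmetrisation familiar from vortex dynamics. The integrand is bounded and continuous, including on the diagonal, so the left side is weakly continuous in $\lambda$. Continuity of $G_h$ follows by bounded convergence in $s$. By (8), $I_\star$ is lower semicontinuous.

**A martingale bound.** Let $h\in C_b^{1,2}$. Itô's formula and (3) give
$$
\Lambda(\mu^N,h)-\frac{\varepsilon^2}2\int_0^t\langle\mu^N_s,\partial_{xx}h\rangle\,ds=M_t,
\qquad M_s=\frac\varepsilon n\sum_i\int_0^s\partial_xh(r,x_i)\,dW_i .
$$
Here $\langle M\rangle_t=\kappa^{-1}\int_0^t\langle\mu^N_s,(\partial_xh)^2\rangle\,ds$. Thus $\kappa G_h(\mu^N)$ differs from $\kappa M_t-\frac12\kappa^2\langle M\rangle_t$ by at most $\frac12nt\sup|\partial_{xx}h|=o(\kappa)$. The exponential martingale has mean $1$, so Markov's inequality gives
$$
\mathbb P\big(G_h(\mu^N)>c\big)\le e^{-c\kappa+o(\kappa)}. \tag{9}
$$

**Exponential tightness.** For every $c>0$ there is a compact set $K_c\subset\mathcal X$ with
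$$
\mathbb P(\mu^N\notin K_c)\le2^ne^{-c\kappa}=e^{-c\kappa+o(\kappa)}. \tag{10}
$$
Indeed, let $R_i$ be the $\frac13$-Hölder seminorm of $W_i$ on $[0,t]$. By Fernique's theorem and independence, $\alpha\sum_iR_i^2\le c\kappa$ outside an event of probability at most $2^ne^{-c\kappa}$. When this inequality holds, (3) and Cauchy–Schwarz give
$$
\frac1n\sum_i|x_i(s)-x_i(r)|\le\frac{|s-r|}2+\sqrt{c/\alpha}\,|s-r|^{1/3}\le A|s-r|^{1/3},
$$
where $A$ depends only on $c$ and $t$. By (2) and Markov's inequality, for all $s,r$ and all $b>0$,
$$
d(\mu^N_s,\mu^N_r)\le A|s-r|^{1/3},\qquad
\mu^N_s(|x|>2b)\le\sup_{k}\mu^k_0(|x|>b)+\frac{At^{1/3}}b .
$$
The supremum tends to $0$ as $b\to\infty$, because the initial measures converge. By the Prokhorov and Arzelà–Ascoli theorems, the set of paths obeying these two bounds has compact closure $K_c$. This proves (10).

**The upper bound.** Let $C\subset\mathcal X$ be closed. We may assume $\inf_CI_\star>0$; fix $0<c<\inf_CI_\star$. By (8), each point of $C$ lies in an open set of one of two kinds:

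- $\{\nu:G_h(\nu)>c\}$ with $h\in C_b^{1,2}$, whose probability is bounded by (9);
- $\{\nu:d(\nu_0,\mu_{\rm sc})>\delta\}$ with $\delta>0$, which has probability $0$ for large $N$.

Finitely many such sets cover the compact set $C\cap K_c$. Together with (10), this gives $\mathbb P(\mu^N\in C)\le e^{-c\kappa+o(\kappa)}$. Now let $c\uparrow\inf_CI_\star$.

**Goodness.** Apply (5) to the open set $\mathcal X\setminus K_c$. Comparing with (10) shows that $I_\star\ge c$ there. So for $r\ge0$, the closed set $\{I_\star\le r\}$ lies in $K_{r+1}$ and is compact.

This completes the proof of Theorem 1. ∎

## 6. A complement: the optimal path

This section is not needed for Theorem 1. It reproves the second theorem of [T] with the same tools. We do not revisit the applications to the stochastic heat and KPZ equations given there.

Place positive masses $m_1,\dots,m_k$, of total mass $m$, at points $\zeta^1(0)<\dots<\zeta^k(0)$. Give mass $j$ the initial velocity $\frac12(\sum_{l>j}m_l-\sum_{l<j}m_l)$. The masses move at constant velocity and merge when they meet, conserving momentum. Call their trajectories $\zeta^j(s)$. For a target point $x_*$, define
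$$
\xi^j(s)=\zeta^j(s)+\frac st\big(x_*-\zeta^j(t)\big),\qquad\xi_s=\sum_jm_j\delta_{\xi^j(s)} .
$$

**Theorem 4** ([T, Theorem 2.4]). *The path $\xi$ is the unique minimiser of $\mathbb I$ among paths from $\xi_0$ to $m\delta_{x_*}$.*

*Proof.* The construction commutes with the scaling $S$, so take $m=1$. Let $\zeta_s$ be the quantile function of $\sum_jm_j\delta_{\zeta^j(s)}$. A cluster occupying the quantile interval $(a_-,a_+)$ has velocity equal to the mean of $\frac12-a$ over that interval. This holds at time $0$ and is preserved by mergers. The mean is $\frac12(1-a_+-a_-)$, which is the value of $B\zeta_s$ on the interval. Hence $\partial_s\zeta=B\zeta$.

Put $v=(x_*-\zeta_t)/t$ and $p_s=\zeta_s+sv$, so that $\operatorname{Law}p_s=\xi_s$. For $a>b$, the gap $\Delta\zeta_s(a,b)$ is nonnegative. It is nonincreasing in $s$, because $B\zeta_s$ is a nonincreasing function. Since $t\,\Delta v=-\Delta\zeta_t$, two facts follow.

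1. For $a>b$ we have $(1-s/t)\Delta\zeta_s\le\Delta p_s\le\Delta\zeta_s$. So $p_s$ is the quantile function of $\xi_s$, and $Bp_s=B\zeta_s$ for $s<t$. Thus the control of $\xi$ is $v$.
2. If $a>b$ and $\Delta v\ne0$, then $\Delta v<0<\Delta\zeta_s$. So (1) gives $(v,B\zeta_s)=\frac14\iint|\Delta v|\ge(v,Bf)$ for every measurable $f$.

Let $\mu$ be a path of finite cost with the same endpoints as $\xi$, with quantile function $q$ and control $u$. Since $q_t-q_0=p_t-p_0$, equation (4) and these two facts give
$$
\int_0^t(v,u_s-v)\,ds=\int_0^t(v,B\zeta_s-Bq_s)\,ds\ge0 .
$$
Expanding the square, we get
$$
\mathbb I(\mu)\ge\mathbb I(\xi)+\frac12\|u-v\|_t^2 .
$$
So $\xi$ is a minimiser. If $\mathbb I(\mu)=\mathbb I(\xi)$, then $u=v$, and Lemma 2 with $x=p$ and $z=0$ gives $q=p$. ∎
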